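\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Cy}{\mathcal C}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Uniqueness of droplets and exact transition densities for the Cahn--Hilliard functional on a large torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on every sufficiently large torus, in every dimension $d\ge2$, the densities near the minus phase at which a droplet minimizes the Cahn--Hilliard free energy form an interval. Inside this interval the minimizer is unique up to translation, and is exponentially close to a radial solution on $\R^d$. The critical density and the free energy have asymptotic expansions to all orders. In dimensions two and three we find all minimizers at all densities. We also show that in the critical regime the barrier to condensation is attained at a smaller droplet.
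\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 49S05, 35J61, 49Q20, 82B26}

\section{Introduction}

\subsection{The variational problem}

Fix $d\ge2$. We denote by $\Omega$ the cube $[-L/2,L/2]^d$ with opposite faces identified, and write $\T^d$ for $\Omega$ when $L=1$. The Cahn--Hilliard free energy of $m\in H^1\cap L^4(\Omega)$ is
$$\F(m)=\int_\Omega\Big[\frac12|\nabla m|^2+F(m)\Big]\dd x,\qquad F(m)=\frac14(m^2-1)^2 .$$
Writing $\langle m\rangle$ for the mean of $m$, we study
\begin{equation}\label{min}
f_L(n)=\min\{\F(m):\langle m\rangle=n\}.
\end{equation}
Because $F$ is even, we need only consider $-1\le n\le0$. A minimizer is bounded and real analytic, and satisfies
\begin{equation}\label{el}
-\Delta m+F'(m)=\mu
\end{equation}
for a constant $\mu$, the chemical potential.

The planar transition profile is $\bar m(z)=-\tanh(z/\sqrt2)$, and the surface tension is $S=\int(\bar m')^2=2^{3/2}/3$. Let $\omega_d$ be the volume of the unit ball. To a density $n$ we associate the supersaturation, the volume fraction and the equimolar radius,
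$$\delta=n+1,\qquad v=\delta/2,\qquad r_0=(v/\omega_d)^{1/d}L .$$
A ball of volume $v$ in $\R^d$ has perimeter $P_d(v)=d\,\omega_d^{1/d}v^{1-1/d}$. For a set $E$, let $m^\sharp_E$ equal $1$ on $E$ and $-1$ elsewhere.

\subsection{The two scaling regimes}

Droplets first appear when $\delta$ is of the order of
\begin{equation}\label{q}
q=\Big(\omega_d\Big(\frac{S}{4L}\Big)^d\Big)^{1/(d+1)} .
\end{equation}
Following the heuristics of Biskup, Chayes and Koteck\'y \cite{BCK}, Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM} found the leading term of $f_L(-1+Kq)$ as $L\to\infty$ with $K$ fixed; see also Bellettini, Gelli, Luckhaus and Novaga \cite{BGLN}. For $K<d+1$ the minimizer is eventually constant. For $K>d+1$ every minimizer is close to a ball in a rescaled $L^4$ norm.\footnote{In the May 2005 version of \cite{CCELM}, the exponent $d/2$ in the formula for $K_\star$ should be $1$. The threshold $(d+1)q$ is the one recorded in \cite{GWW}.}

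Gelantalis and Westdickenberg \cite{GW} found the $\Gamma$-limit in this regime and the leading term of the energy barrier. With Wagner \cite{GWW,GWW2}, they constructed droplet-shaped local minimizers, proved their Steiner symmetry, and estimated their energy with relative error $O(\delta^{1/3})$ and their asymmetry by a small power of $\delta$. The shape of the saddle point at the top of the barrier was left open, and was studied numerically in \cite{GSWW}.

When $n$ is fixed instead, minimizers converge after rescaling to isoperimetric sets of $\T^d$, that is, sets of least perimeter for their volume \cite{Mo2,St}. Choksi and Sternberg \cite{CS} studied global and local minimizers on the two and three dimensional tori through this limit. Leoni and Murray \cite{LeM} obtained the second term of the energy in bounded domains.

These results concern limits. They do not say whether, for a given $L$, the change from the uniform state to a droplet takes place at a single density, or whether the droplet is unique. We answer both questions by one argument that covers the two regimes and all scales between them. Uniqueness was known in one dimension from the work of Carr, Gurtin and Slemrod \cite{CGS}, and on $\R^d$ with a nonlinear volume constraint from that of Maggi and Restrepo \cite{MR}.

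\subsection{Droplets in the whole space}

For $|\mu|\le1/10$, let $a=a(\mu)$ and $b=b(\mu)$ be the smallest and largest roots of $F'=\mu$. Thus $a=-1+\mu/2+3\mu^2/8+O(\mu^3)$. With $w=m-a$, equation (\ref{el}) becomes
\begin{equation}\label{weq}
-\Delta w+F''(a)w+3aw^2+w^3=0 .
\end{equation}
A rescaling turns this into $-\Delta w+\lambda w-w^2+w^3=0$ with $\lambda=(3a^2-1)/(9a^2)$. For $0<\lambda<2/9$, the latter equation has exactly one positive radial solution on $\R^d$ that vanishes at infinity; see \cite[Theorem 2]{LR} and the earlier work cited there. Hence for $0<\mu\le1/10$, (\ref{el}) has exactly one radial solution $U_\mu>a$ that tends to $a$. It is decreasing and less than $b$. Define
$$W_\mu(s)=F(s)-F(a)-\mu(s-a),\qquad
\Xi(\mu)=\int_{\R^d}\Big[\frac12|\nabla U_\mu|^2+W_\mu(U_\mu)\Big]\dd x,\qquad
R(\mu)=\frac{(d-1)S}{2\mu}.$$
For small $\mu$, $U_\mu$ is a droplet of radius about $R(\mu)$. The function $\Xi$ does not depend on $L$, and we shall see that it determines $f_L$ in the droplet phase up to an exponentially small error.

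\subsection{The main results}

Let $v_d$ be the largest $v\le1/2$ for which a ball of volume $v$ and radius at most $1/2$ is isoperimetric in $\T^d$. It is positive by \cite[Theorem 4.4]{MJ}.

\begin{thm}\label{main}
There are $c,L_0>0$, depending only on $d$, such that for every $L\ge L_0$ there are densities $-1<n_c(L)<n_e(L)<0$ with the following properties.

\smallskip\noindent
{\rm(i)} For $-1\le n<n_c$, the only minimizer for (\ref{min}) is the constant $n$.

\smallskip\noindent
{\rm(ii)} For $n_c\le n\le n_e$ there is a nonconstant minimizer $m_n$, depending analytically on $n$. For $n_c<n<n_e$, its translates are the only minimizers. For $n=n_c$, the minimizers are its translates and the constant. The second variation at $m_n$, on functions of mean zero, vanishes only on the span of $\partial_1m_n,\dots,\partial_dm_n$. If $\mu$ is the smallest positive root of $n=a(\mu)-L^{-d}\Xi'(\mu)$, then
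\begin{equation}\label{exact}
\|m_n-U_\mu\|_{L^\infty(\Omega)}\le e^{-cL},\qquad
\big|f_L(n)-\Xi(\mu)-L^d[F(a)+\mu(n-a)]\big|\le e^{-cL}.
\end{equation}

\noindent
{\rm(iii)} For $n_e<n\le0$, no minimizer $m$ is a droplet: $\|m-m^\sharp_B\|_1\ge cL^d$ for every ball $B$ of radius at most $L/2$. At $n=n_e$, such a minimizer coexists with $m_n$. Finally, $n_e(L)\to-1+2v_d$ as $L\to\infty$.
\end{thm}

The next theorem extends the main result of \cite{CCELM} from the leading order to all orders. The sign $\sim$ denotes an asymptotic series. Let
$$K_s=\min_{s>0}\big[(d-1)s+2s^{-d}\big]<d+1 ,$$
and for $K>K_s$ let $s_-(K)<s_+(K)$ be the positive roots of $(d-1)s+2s^{-d}=K$.

\begin{thm}\label{expansion}
There are constants $k_j$, depending only on $d$, such that as $L\to\infty$,
\begin{equation}\label{nc}
n_c(L)\sim-1+(d+1)q+\frac{3d^2+1}{2}\,q^2+\sum_{j\ge3}k_jq^j .
\end{equation}
For $K>d+1$ and $s=s_-(K)$, with smooth coefficients $G_j$,
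\begin{equation}\label{crit}
\frac{f_L(-1+Kq)}{L^dq^2}\sim4d\,s^{1-d}+(d-1)^2s^2-(d-1)^3s^3q+\sum_{j\ge2}G_j(K)q^j .
\end{equation}
For $0<v<v_d$ and $r=(v/\omega_d)^{1/d}$, with smooth coefficients $H_j$,
\begin{equation}\label{macro}
\frac{f_L(-1+2v)}{L^{d-1}}\sim SP_d(v)-\frac{(d-1)^2S^2}{16r^2L}+\sum_{j\ge2}H_j(v)L^{-j}.
\end{equation}
\end{thm}

To go past $n_e$ one must know the isoperimetric sets. For $1\le k\le d$, let $\Cy_k(v)\subset\T^d$ be the product of the centered $k$-dimensional ball of volume $v$ with $\T^{d-k}$. Up to translations and permutations of the coordinates, the isoperimetric sets of volume $v\le1/2$ are exactly
\begin{equation}\label{iso}
\begin{array}{ll}
d=2:&\Cy_2(v)\ \text{for }v\le\frac1\pi,\qquad \Cy_1(v)\ \text{for }v\ge\frac1\pi;\\[4pt]
d=3:&\Cy_3(v)\ \text{for }v\le\frac{4\pi}{81},\qquad \Cy_2(v)\ \text{for }\frac{4\pi}{81}\le v\le\frac1\pi,\qquad \Cy_1(v)\ \text{for }v\ge\frac1\pi .
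\end{array}
\end{equation}
The case $d=2$ is classical \cite{HHM}. The case $d=3$ is Theorem 1.1 of each of the recent preprints \cite{OA} and \cite{DLL}, the second in the equivalent form for a cube. We rely on these preprints only for the case $d=3$ of the next theorem.

Write $m_n^{(k)}$ for the $k$-dimensional droplet, regarded as a function on $\Omega$ of $x_1,\dots,x_k$ alone. For $k=1$ this is the centered one dimensional minimizer.

\begin{thm}\label{diagram}
Let $d=2$ or $3$, and let $L$ be sufficiently large. There are densities
$$n_{32}=-1+\frac{8\pi}{81}+\frac{21S}{16L}+O(L^{-2}),\qquad n_{21}=-1+\frac2\pi+\frac{\pi S}{8L}+O(L^{-2}),$$
each with an asymptotic series in $1/L$, such that, up to translations and permutations of the coordinates, the minimizers are exactly the following:
$$\begin{array}{c|cccc}
&\text{the constant}&m_n^{(3)}&m_n^{(2)}&m_n^{(1)}\\ \hline
d=2&-1\le n\le n_c&&n_c\le n\le n_{21}&n_{21}\le n\le0\\
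d=3&-1\le n\le n_c&n_c\le n\le n_{32}&n_{32}\le n\le n_{21}&n_{21}\le n\le0
\end{array}$$
The number $n_{21}(L)$ is the same in the two dimensions.
\end{thm}

For $d\ge4$ we do not identify the minimizers beyond $n_e$, since the isoperimetric problem in $\T^d$ is unsolved. Our last result shows that the barrier between the uniform state and the droplet is attained at a critical nucleus of the kind expected in \cite{GWW,GSWW}.

\begin{thm}\label{barrier}
There is $n_s(L)=-1+K_sq+O(q^2)$ such that the family $m_n$ continues analytically to $n_s<n<n_c$, as critical points whose second variation is positive modulo translations. Given $K>K_s$, let $L$ be sufficiently large and $n_s<n\le-1+Kq$. Then there is a critical point $\hat m_n$ of mean $n$ and Morse index one, with $\|\hat m_n-U_{\hat\mu}\|_{L^\infty(\Omega)}\le e^{-cL}$ for its chemical potential $\hat\mu$, such that
$$\inf_\gamma\max_t\F(\gamma(t))=\F(\hat m_n).$$
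Here $\gamma$ runs over the continuous paths in $H^1\cap L^4$, of mean $n$, from the constant to $m_n$. For $n=-1+Kq$ we have $R(\hat\mu)=S/(4qs_+)+O(1)$, and $\F(\hat m_n)$ has an expansion of the form (\ref{crit}) with $s=s_+(K)$.
\end{thm}

In Section 2 we construct a branch of exact droplet solutions on $\Omega$ and compute its free energy. In Section 3 we show that every symmetric monotone solution that stays away from the faces of the cube lies on this branch. The main step is the identity (\ref{key}), which forces such a solution to be radial up to an exponentially small error. Theorems \ref{main} and \ref{expansion} are proved in Section 4, Theorem \ref{diagram} in Section 5, and Theorem \ref{barrier} in Section 6.

We call a function \emph{even} if it is even in each $x_i$, and \emph{symmetric monotone} if it is also nonincreasing in each $|x_i|$. The positive constants $c$ and $C$ may change from line to line, and never depend on $L$ or $\mu$.

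\section{The droplet branch}

We first fix two constants. A ball of radius $1/2$ is not isoperimetric in $\T^d$, because its complement has density zero where the ball touches itself. Also $v_d<1/2$: for $d\le3$ a slab beats the ball of volume $1/2$, and for $d\ge4$ we have $\omega_d2^{-d}<1/2$. We may therefore choose $\bar v<1/2$ and $\eps\in(0,1/6)$ with
$$v_d<\bar v<\omega_d(1/2-3\eps)^d ,$$
and we put $\bar n=-1+2\bar v$. Let $\zeta$ be a radial cutoff with bounded derivatives, equal to $1$ for $|x|\le(1/2-\eps/2)L$ and to $0$ for $|x|\ge(1/2-\eps/4)L$.

\subsection{From approximate to exact solutions}

Suppose that $|\mu|\le1/10$, and that $m$ solves (\ref{el}) with $a\le m\le b$ in a ball $B(x,\rho)$, $\rho\ge2$. Then
\begin{equation}\label{decay}
m\le-9/10\ \text{ in }B(x,\rho)\quad\Longrightarrow\quad m(x)-a\le Ce^{-c\rho}.
\end{equation}
Indeed, $\Delta(m-a)\ge m-a$ in the ball, and we may compare with a multiple of $\sum_i\cosh(y_i-x_i)$. The same bound holds for $b-m(x)$ if $m\ge9/10$ in the ball. In both cases elliptic estimates extend it to the derivatives of $m$.

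On $\R^d$ or on $\Omega$, put $\|w\|_*=\|w\|_2+\|w\|_\infty$. Let $u$ be even, with $|u|\le2$. We say that $A=-\Delta+F''(u)$ has the \emph{gap property at scale $R$} if:
\begin{itemize}
\item on even functions, its first min--max value is at most $-cR^{-2}$, and its second is at least $cR^{-2}$;
\item for each $i$, on functions odd in $x_i$, its second min--max value is at least $cR^{-2}$.
\end{itemize}
Since $\|w\|_\infty\le C(\|Aw\|_\infty+\|w\|_2)$ by local elliptic estimates, this implies
\begin{equation}\label{inverse}
\|A^{-1}f\|_*\le CR^2\|f\|_*\qquad\text{for even }f.
\end{equation}
Let $\mathcal E=-\Delta u+F'(u)-\mu$ be the residual of $u$. For even $w$, the function $u+w$ solves (\ref{el}) exactly when
\begin{equation}\label{fixed}
w=-A^{-1}(\mathcal E+3uw^2+w^3).
\end{equation}
If $R$ is large and $\|\mathcal E\|_*\le R^{-5}$, the right side is a contraction of the ball $\|w\|_*\le R^{-5/2}$. There is then exactly one even solution in this ball, and it satisfies $\|w\|_*\le CR^2\|\mathcal E\|_*$.

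\begin{lm}\label{approx}
There are $\eta_0,R_0>0$ with the following property. Let $|\mu|\le\eta_0$ and $R\ge R_0$. Let $u$ be radial, with $u-a\in C_c^\infty(\R^d)$ and
$$\|u-\bar m(|x|-R)\|_\infty\le\eta_0,\qquad\|\mathcal E\|_*+\|\nabla\mathcal E\|_2\le R^{-5}.$$
Then $A$ has the gap property at scale $R$ on $\R^d$. Moreover $\mu>0$, and $\|u-U_\mu\|_*\le CR^2\|\mathcal E\|_*$.
\end{lm}

\noindent{\bf Proof:} On spherical harmonics of degree $\ell$, $A$ acts as the radial operator $A_\ell=A_0+\ell(\ell+d-2)r^{-2}$, where $r=|x|$. Let $\lambda_\ell$ be the bottom of its spectrum.

We claim that the second min--max value of $A_0$, and hence of each $A_\ell$, is at least $1$. The operator $\mathcal L=-\partial_z^2+F''(\bar m)$ on $\R$ has kernel spanned by $\bar m'$, and the rest of its spectrum lies in $[3/2,\infty)$. Choose $\chi_1^2+\chi_2^2=1$ with $|\chi_i'|\le C/R$, where $\chi_1=1$ for $|r-R|\le R/4$ and $\chi_1=0$ for $|r-R|\ge R/2$. Splitting $f$ into $\chi_1f$ and $\chi_2f$ changes the quadratic form by $O(R^{-2})\|f\|_2^2$. On the support of $\chi_2$ we have $F''(u)\ge3/2$. In terms of $r^{(d-1)/2}\chi_1f$, the form of the other piece is that of $\mathcal L$, with an error $O(\eta_0+R^{-2})$ in the potential. So the form is at least $\|f\|_2^2$ on a subspace of codimension one, as claimed.

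Since $A\partial_1u=\partial_1\mathcal E$ and $\|\partial_1u\|_2\ge c$, the claim gives $|\lambda_1|\le CR^{-5}$. We have $F''(u)\ge-1$ everywhere, and $F''(u)\ge3/2$ for $r\ge2R$. A normalized eigenfunction $f$ with eigenvalue at most $1$ therefore has mass at least $1/5$ in $r\le2R$, so that $\int f^2r^{-2}\dd x\ge1/(20R^2)$. Testing $A_0$ with the ground state of $A_1$, and $A_1$ with that of $A_2$ if $\lambda_2<1$, we get
$$\lambda_0\le\lambda_1-\frac{d-1}{20R^2},\qquad\lambda_2\ge\lambda_1+\frac{d+1}{20R^2}.$$
Even functions contain no harmonic of degree one. Functions odd in $x_i$ contain none of degree zero, and only one of degree one. This proves the gap property.

Now (\ref{fixed}) yields a nonconstant radial solution $U=u+w$ that tends to $a$ at infinity. By the maximum principle, $U>a$. The quantity $\frac12(U')^2-W_\mu(U)$ has derivative $-(d-1)(U')^2/r$ and tends to zero, so $W_\mu(U(0))<0$. As $W_\mu\ge0$ for $\mu\le0$, we have $\mu>0$. By uniqueness, $U=U_\mu$. \qed

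\subsection{The expansion to all orders}

The expansion below is of the kind proposed in Section 5 of \cite{CCELM}, and Lemma \ref{approx} justifies it. The leading behavior of $U_\mu$ is in \cite{LR}. We shall use the interpolation inequality
\begin{equation}\label{interp}
\|f^{(j)}\|_\infty\le C_j\Big(|I|^{-j}\|f\|_\infty+\|f\|_\infty^{1/2}\|f^{(2j)}\|_\infty^{1/2}\Big)\qquad\text{on an interval }I.
\end{equation}

\begin{lm}\label{whole}
There is $\mu_0>0$ such that for $0<\mu\le\mu_0$,
$$\|U_\mu-\bar m(|x|-R(\mu))\|_\infty\le C\mu .$$
The map $\mu\mapsto U_\mu-a$ is analytic for the norm $\|\cdot\|_*$, and its $j$-th derivative is bounded by $\mu^{-C_j}$. There are constants $\gamma_j$ such that, as $\mu\to0$,
\begin{equation}\label{Xi}
\Xi(\mu)\sim\omega_dSR(\mu)^{d-1}\Big(1+\sum_{j\ge1}\gamma_jR(\mu)^{-2j}\Big),
\end{equation}
and this series may be differentiated term by term any number of times.
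\end{lm}

\noindent{\bf Proof:} Put $z=|x|-1/\kappa$. We solve
$$-U''-\frac{(d-1)\kappa}{1+\kappa z}U'+F'(U)=\mu$$
by formal series $U=\bar m+\sum_{j\ge1}\kappa^ju_j(z)$ and $\mu=\sum_{j\ge1}\mu_j\kappa^j$, with $u_j(0)=0$. We work with smooth functions whose derivatives of positive order all decay exponentially as $z\to\pm\infty$. At order $j$ the equation is $\mathcal Lu_j=\mu_j+\psi_j$, where $\psi_j$ lies in this class and is determined by the earlier terms. Since $\int\bar m'=-2$, exactly one $\mu_j$ makes the right side orthogonal to $\bar m'$. Variation of constants then gives a unique $u_j$ in the class. From $\psi_1=(d-1)\bar m'$ we get $\mu_1=(d-1)S/2$.

The equation is invariant under $(z,\kappa,U,\mu)\mapsto(-z,-\kappa,-U,-\mu)$. By uniqueness, $\mu_j=0$ for even $j$, and $u_j(-z)=(-1)^{j+1}u_j(z)$.

Truncate both series at order $p$. Given a small $\mu>0$, determine $\kappa$ from the second one, so that $1/\kappa=R(\mu)+O(\mu)$. The limits of the first at $z=+\infty$ and $z=-\infty$ are $a$ and $b$, up to $O(\kappa^{p+1})$. Join it to these constants by a cutoff in $1/4\le\kappa|z|\le1/2$, and call the result $u$. Then $|\mathcal E|+|\nabla\mathcal E|=O(\kappa^{p+1})$, with support of volume $O(\kappa^{-d})$. For large $p$, Lemma \ref{approx} gives
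$$\|U_\mu-u\|_*=O(\kappa^{p-1-d/2}),$$
and the equation gives the same bound for $\|\nabla(U_\mu-u)\|_2$. This proves the first assertion, and shows that $-\Delta+F''(U_\mu)$ has the gap property.

Pohozaev's identity reads $\Xi=\frac1d\int|\nabla U_\mu|^2$. Hence $\Xi$ is asymptotic to the formal series
$$\omega_d\kappa^{1-d}\int_\R(U')^2(1+\kappa z)^{d-1}\dd z .$$
The integral is an even series in $\kappa$ that begins with $S$, and $\kappa$ is an odd series in $\mu$. This proves (\ref{Xi}).

Analyticity follows from the implicit function theorem and the uniqueness of $U_\mu$. The bounds on the derivatives follow by differentiating (\ref{weq}) and using (\ref{inverse}). Multiplying (\ref{weq}) by $w=U_\mu-a$, we find
\begin{equation}\label{Xiw}
\Xi=-\int\Big(\frac a2w^3+\frac14w^4\Big)\dd x ,
\end{equation}
so $|\Xi^{(j)}|\le\mu^{-C_j}$ too. Apply (\ref{interp}) on $[\mu/2,\mu]$ to remainders of arbitrarily high order in (\ref{Xi}). This justifies the differentiation. \qed

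\subsection{Droplets on the torus}

Let $J_L=\{0<\mu\le\mu_0:R(\mu)\le(1/2-\eps)L\}$. We are free to decrease $\mu_0$, independently of $L$. Droplet solutions in bounded domains were constructed by perturbation in \cite{WW}. Here we need estimates that are uniform over all radii.

\begin{lm}\label{torus}
For $L$ large and $\mu\in J_L$, put $u=a+\zeta(U_\mu-a)$. There is exactly one even solution $U_{\mu,L}$ of (\ref{el}) on $\Omega$ with $\|U_{\mu,L}-u\|_*\le R(\mu)^{-5/2}$. It is symmetric monotone and analytic in $\mu$, and $\|U_{\mu,L}-U_\mu\|_*=O(e^{-cL})$ on $\Omega$. The operator $-\Delta+F''(U_{\mu,L})$ has the gap property at scale $R(\mu)$. The function
$$\Xi_L(\mu)=\int_\Omega\Big[\frac12|\nabla U_{\mu,L}|^2+W_\mu(U_{\mu,L})\Big]\dd x$$
satisfies $\Xi_L-\Xi=O(e^{-cL})$ in $C^j(J_L)$ for each $j$.
\end{lm}

\noindent{\bf Proof:} By (\ref{decay}), the residual of $u$ and its gradient are $O(e^{-cL})$. So $A=-\Delta+F''(u)$ has the gap property on $\R^d$, by Lemma \ref{approx}.

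On both $\R^d$ and $\Omega$ we have $F''(u)\ge3/2$ for $|x|\ge(1/2-3\eps/4)L$. Let $\psi$ be a normalized eigenfunction on either space, with eigenvalue $\lambda\le1$. For bounded Lipschitz $\phi$,
$$\int|\nabla(e^\phi\psi)|^2+\big(F''(u)-\lambda-|\nabla\phi|^2\big)e^{2\phi}\psi^2=0 .$$
Take $\phi=\frac12\min\{(|x|-(1/2-3\eps/4)L)_+,L\}$. It follows that $\psi$ is $O(e^{-cL})$ in $H^1$ on the set where $\zeta\ne1$. Multiplication by $\zeta$ thus carries eigenfunctions on either space to test functions of the same parity on the other. The first two min--max values in each class, truncated at $1$, therefore agree up to $O(e^{-cL})$. As $R(\mu)\le L$, the gap property holds on $\Omega$.

Now (\ref{fixed}) gives $U_{\mu,L}$ within $O(e^{-cL})$ of $u$, and the gap property persists. As in Lemma \ref{whole}, $U_{\mu,L}$ is analytic in $\mu$, and each $\mu$-derivative is bounded by a power of $L$. Formula (\ref{Xiw}) also holds on $\Omega$. So $\Xi_L-\Xi=O(e^{-cL})$, and (\ref{interp}) extends this to the derivatives.

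Finally, $\partial_iU_{\mu,L}$ is a null vector of the linearized operator, odd in $x_i$. By the gap property it is the Dirichlet ground state on $0<x_i<L/2$, so it has one sign there. The sign is negative, since $U_{\mu,L}$ is near $1$ at the origin and near $-1$ on the faces. \qed

\subsection{The free energy along the branch}\label{along}

Since $\partial_\mu W_\mu(s)=-(s-a)$, the mean of $U_{\mu,L}$ is
$$N(\mu)=a(\mu)-L^{-d}\Xi_L'(\mu).$$
For small $\mu_0$ we have $a''\ge1/2$, and $\Xi'''<0$ by (\ref{Xi}). Hence \emph{$N$ is strictly convex on $J_L$}. At the left end of $J_L$ it exceeds $\bar n$, and at the right end it exceeds $a(\mu_0)$. Put $\mu=2(d-1)qs$, so that $R(\mu)=S/(4qs)$. By (\ref{q}) and (\ref{Xi}),
\begin{equation}\label{Ns}
\frac{N(\mu)+1}{q}=(d-1)s+2s^{-d}+O(q),
\end{equation}
locally uniformly in $s>0$, with derivatives. So $N$ has its minimum $n_s=-1+K_sq+O(q^2)$ at a point $\mu_s\asymp q$. For $n_s\le n\le\bar n$, the equation $N(\mu)=n$ has one root $\mu_-(n)\le\mu_s$, and at most one root $\mu_+(n)\ge\mu_s$. Define
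$$m_n=U_{\mu_-(n),L},\qquad\hat m_n=U_{\mu_+(n),L},\qquad g(n)=\F(m_n),\qquad\hat g(n)=\F(\hat m_n).$$

\begin{lm}\label{compare}
Let $L$ be large and $n_s<n\le\bar n$.

\noindent{\rm(i)} Wherever $\hat g$ is defined, $\hat g>g$.

\noindent{\rm(ii)} The function $g(n)-L^dF(n)$ is strictly decreasing. It has a zero $n_c$, which satisfies (\ref{nc}).

\noindent{\rm(iii)} For $K>K_s$, $g$ and $\hat g$ have expansions of the form (\ref{crit}), with $s=s_-$ and $s=s_+$ respectively. Locally uniformly for $0<v\le\bar v$, $g$ has the expansion (\ref{macro}), which may be differentiated term by term, and $L\mu_-(n)\to(d-1)S/(2r)$.

\noindent{\rm(iv)} On functions of mean zero, the second variation has index zero at $m_n$ and index one at $\hat m_n$. In both cases its kernel is spanned by the $d$ partial derivatives.
\end{lm}

\noindent{\bf Proof:} Define
$$\Phi(\mu,n)=\Xi_L(\mu)+L^d[F(a)+\mu(n-a)]=\Xi_L(\mu)+L^d\Big[\mu\delta-\frac{\mu^2}4-\frac{\mu^3}8+O(\mu^4)\Big].$$
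Then $\partial_\mu\Phi=L^d(n-N(\mu))$ and $\Phi(\mu,N(\mu))=\F(U_{\mu,L})$. So $g$ and $\hat g$ are the critical values of $\Phi(\cdot,n)$, and
\begin{equation}\label{slope}
g'=L^d\mu_-,\qquad\hat g'=L^d\mu_+ .
\end{equation}
The two functions agree at $n_s$, and (i) follows.

For $\delta=Kq$ and $\mu=2(d-1)qs$, Lemmas \ref{whole} and \ref{torus} give
$$\frac{\Phi}{L^dq^2}=4s^{1-d}+2(d-1)Ks-(d-1)^2s^2-(d-1)^3s^3q+O(q^2).$$
For $\delta=2v$ and $\mu=(d-1)S/(2\rho L)$ they give
$$\frac{\Phi}{L^{d-1}}=\omega_dS\rho^{d-1}+\frac{(d-1)Sv}{\rho}-\frac{(d-1)^2S^2}{16\rho^2L}+O(L^{-2}).$$
Both expansions continue to all orders and may be differentiated. The leading term of the first has nondegenerate critical points at $s=s_\pm(K)$, and that of the second has one at $\rho=r$. Hence the critical points and critical values of $\Phi$ have complete expansions. The first correction to a critical value is the first correction to $\Phi$, evaluated at the limiting critical point. This proves (iii).

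We have $F'>\mu_-$ between $a(\mu_-)$ and the middle root of $F'=\mu_-$, which is $O(q)$. Since $a(\mu_-)<n\le\bar n<0$, (\ref{slope}) shows that $g-L^dF$ is strictly decreasing. With $s=s_-(K)$,
$$\frac{g-L^dF}{L^dq^2}=\big[4ds^{1-d}+(d-1)^2s^2-K^2\big]+\big[K^3-(d-1)^3s^3\big]q+O(q^2).$$
At $K=d+1$ we have $s=1$. There the first bracket vanishes, its $K$-derivative is $2(d-1)s-2K=-4$, and the second bracket equals $6d^2+2$. The zero is simple, so it has a complete expansion, and (ii) follows.

For (iv), let $A=-\Delta+F''(U_{\mu,L})$. On functions odd in $x_i$ we saw that $A\ge0$, with kernel spanned by $\partial_iU_{\mu,L}$. On even functions $A$ is nondegenerate, of index one. The function $y=\partial_\mu U_{\mu,L}$ satisfies $Ay=1$. So its $A$-orthogonal complement consists of the functions of mean zero, and $\int yAy=L^dN'(\mu)$. This number is negative at $\mu_-$ and positive at $\mu_+$. \qed

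\section{The classification of confined solutions}

\subsection{Symmetry}

The first lemma is known in essence; see \cite{CCELM,GWW2}. We recall the proof by two-point rearrangement. Lemmas \ref{sym} and \ref{mult} also hold for $d=1$.

\begin{lm}\label{sym}
Every minimizer for (\ref{min}) has a symmetric monotone translate.
\end{lm}

\noindent{\bf Proof:} Let $\sigma_t$ be the reflection $x_1\mapsto2t-x_1$, and let $H_t=\{t<x_1<t+L/2\}$. The function equal to $\max(m,m\circ\sigma_t)$ on $H_t$, and to $\min(m,m\circ\sigma_t)$ elsewhere, has the same mean and free energy as $m$. It is thus a minimizer, hence analytic, and so equals either $m$ or $m\circ\sigma_t$. Therefore $m-m\circ\sigma_t$ does not change sign on $H_t$. Its sign is that of
$$\int_{H_t}(m-m\circ\sigma_t)\sin\frac{2\pi(x_1-t)}L\dd x=\int_\Omega m\sin\frac{2\pi(x_1-t)}L\dd x,$$
and it vanishes identically if this integral does. After a translation, the right side is a nonpositive multiple of $\sin(2\pi t/L)$. Taking $t=0$ shows that $m$ is even in $x_1$. Taking $0<t<L/2$ shows that $\partial_1m\le0$ on $\{x_1=t\}$. The other variables are treated in the same way. \qed

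\medskip
We shall also use the map $m\mapsto m^*$, the symmetric decreasing rearrangement in each variable in turn. Its values are symmetric monotone, and it fixes symmetric monotone functions. It preserves the mean, does not increase $\F$, and does not increase $L^p$ distances \cite{Ka,GWW}.

\subsection{{\em A priori} bounds}

\begin{lm}\label{mult}
Let $m$ be a nonconstant symmetric monotone solution of (\ref{el}) on $\Omega$. Then $|m|\le2$ and $m(0)\ge-1/\sqrt3$. If $|\mu|\le1/10$, then $a\le m\le b$. If $n=\langle m\rangle$ lies in $(-1,1/2]$, then
\begin{equation}\label{mubound}
|\mu|\le C\big(\F(m)/L^d\big)^{1/2},\qquad|\mu|\,\delta L^d\le C\F(m).
\end{equation}
\end{lm}

\noindent{\bf Proof:} The pointwise statements follow from $F'(\max m)\le\mu\le F'(\min m)$. The first bound on $\mu$ follows from $\mu=\langle F'(m)\rangle$ and $|F'(m)|\le C\sqrt{F(m)}$.

For the second, let $e=\frac12|\nabla m|^2+F(m)$ and $\phi_i=\sin(2\pi x_i/L)$. Multiply (\ref{el}) by $\phi_i\partial_im$, which is nonpositive, and integrate by parts:
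$$|\mu|\int|\phi_i\partial_im|=\Big|\int\big((\partial_im)^2-e\big)\partial_i\phi_i\Big|\le\frac{2\pi}L\F(m).$$
A function $f$ on $[0,l]$ with mean $\bar f$ satisfies $\int|f-\bar f|\le\frac2l\int t(l-t)|f'|\dd t$. Applying this in each variable, with $l=L/2$, gives $\|m-n\|_1\le CL\sum_i\int|\phi_i\partial_im|$. Thus
$$|\mu|\,\|m-n\|_1\le C\F(m).$$
This suffices if $\|m-n\|_1\ge\delta L^d/8$. Otherwise $|m-n|\le\delta/4$ on at least half of $\Omega$. Then $\F(m)\ge c\delta^2L^d$, and the second bound follows from the first. \qed

\begin{lm}\label{density}
There is $c_0>0$ such that if $m$ solves (\ref{el}) on $\Omega$, $|m|\le2$ and $|m(x)|\le9/10$, then
$$\int_{B(x,\rho)}\Big[\frac12|\nabla m|^2+F(m)\Big]\ge c_0\rho^{d-1}\qquad\text{whenever }1\le\rho\le L/2\text{ and }|\mu|\rho\le c_0 .$$
\end{lm}

\noindent{\bf Proof:} Let $W(s)$ be $F(s)-\mu s$ minus its minimum. Then $W\ge0$, $|W-F|\le C|\mu|$ on $[-2,2]$, and $m$ is a bounded solution of $\Delta m=W'(m)$ on $\R^d$. For such solutions Modica \cite{Mo1,Mo3} proved that $\rho^{1-d}\int_{B(x,\rho)}[\frac12|\nabla m|^2+W(m)]$ is nondecreasing in $\rho$. At $\rho=1$ it is bounded below, because $|\nabla m|\le C$. Replacing $W$ by $F$ changes it by at most $C|\mu|\rho$. \qed

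\medskip
We call a solution of (\ref{el}) on $\Omega$ \emph{confined} if it is nonconstant and symmetric monotone, and $m(x)<-9/10$ whenever $\max_i|x_i|\ge(1/2-2\eps)L$.

\begin{lm}\label{confine}
Consider a sequence of nonconstant symmetric monotone solutions with $L\to\infty$, $0<\delta\to0$, and $\F(m)\le\Lambda r_0^{d-1}$ for a fixed $\Lambda$. Then $\mu\to0$, and the solutions are eventually confined.
\end{lm}

\noindent{\bf Proof:} Constants may depend on $\Lambda$. By (\ref{mubound}), $|\mu|\le C\min(L^{-1/2},r_0^{-1})$. So Lemma \ref{density} applies with $\rho=\max(1,cr_0)=o(L)$. It bounds by $C$ the number of disjoint balls of radius $\rho$ centered on $\{m=-9/10\}$.

Let $t_1$ be the largest $t\le L/2$ with $m(te_1)\ge-9/10$. For $0\le t\le t_1$, the slice $\{x_1=t\}$ either lies in $\{m>-9/10\}$ or meets $\{m=-9/10\}$. The first alternative holds on an initial interval, of some length $t_0$, and
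$$t_0L^{d-1}\le|\{m>-9/10\}|\le C\int_\Omega(m-a)=C(n-a)L^d=o(L^d).$$
Choosing centers on slices a distance $2\rho$ apart, we find $t_1-t_0\le C\rho$. Hence $t_1=o(L)$. By monotonicity, $m<-9/10$ for $|x_1|>t_1$. The same holds in the other directions. \qed

\subsection{Approximate radial symmetry}

In the next proof we divide one solution of the linearized equation by another that has a sign. This device comes from the work on De Giorgi's conjecture \cite{BCN,AC}. We apply it to an angular derivative, with two different denominators, and combine the results.

\begin{lm}\label{radial}
If $m$ is confined and $|\mu|\le1/10$, then $x_i\partial_jm-x_j\partial_im=O(e^{-cL})$ uniformly on the cube, for all $i$ and $j$.
\end{lm}

\noindent{\bf Proof:} Write $m_i=\partial_im$, and consider $\Psi=x_1m_2-x_2m_1$. In the open cube, $m_1$, $m_2$ and $\Psi$ all solve $\Delta\psi=F''(m)\psi$.

Let $i\in\{1,2\}$. Since $m(0)>-9/10>m(Le_i/2)$, $m_i$ is not identically zero. By the strong maximum principle and Hopf's lemma, $m_i\ne0$ for $0<|x_i|<L/2$, and $\partial_im_i<0$ on $\{x_i=0\}$. Since $\Psi$ is odd in $x_i$, the quotient $\sigma_i=\Psi/m_i$ is smooth in the open cube. It satisfies $\operatorname{div}(m_i^2\nabla\sigma_i)=0$.

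Let $\theta$ be a cutoff with bounded gradient, supported in the open cube and equal to $1$ for $\max_j|x_j|\le(1/2-\eps)L$. By (\ref{decay}), $\Psi=O(e^{-cL})$ wherever $\theta\ne1$. Multiplying the equation for $\sigma_i$ by $\theta^2\sigma_i$ and using the Schwarz inequality, we get
$$\int\theta^2m_i^2|\nabla\sigma_i|^2\le4\int\Psi^2|\nabla\theta|^2=O(e^{-cL}).$$
Put $Z_i=m_i^2\nabla\sigma_i=m_i\nabla\Psi-\Psi\nabla m_i$. As $m_i$ is bounded, $\|\theta Z_i\|_2=O(e^{-cL})$. Now
$$x_1Z_2-x_2Z_1=\Psi\big(\nabla\Psi-x_1\nabla m_2+x_2\nabla m_1\big)=\Psi\,(m_2e_1-m_1e_2),$$
and taking the scalar product with $x$ gives
\begin{equation}\label{key}
\Psi^2=x\cdot(x_1Z_2-x_2Z_1).
\end{equation}
Hence $\|\Psi\|_2=O(e^{-cL})$. Since $|\nabla\Psi|\le CL$, the uniform bound follows. \qed

\subsection{The identification of the solution}

\begin{lm}\label{classify}
If $\mu_0$ is small enough and $L$ is large, then every confined solution $m$ with $|\mu|\le\mu_0$ has $\mu\in J_L$ and equals $U_{\mu,L}$.
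\end{lm}

\noindent{\bf Proof:} By Lemma \ref{radial}, the oscillation of $m$ on each sphere $|x|=r\le L/2$ is $O(e^{-cL})$. By (\ref{decay}), $m-a=O(e^{-cL})$ at the point $(1/2-\eps)Le_1$. This bound therefore holds on the sphere through that point and, by monotonicity, everywhere outside it.

Let $u$ be the average of $a+\zeta(m-a)$ over all rotations. It is a radial function on $\R^d$, and $u-m=O(e^{-cL})$ on the cube. Both functions have bounded derivatives of every order, so by interpolation the same estimate holds in $C^3$. The residual of $u$ thus satisfies $\|\mathcal E\|_*+\|\nabla\mathcal E\|_2=O(e^{-cL})$.

To apply Lemma \ref{approx}, we must show that $u$ is close to $\bar m(|x|-R)$ for some large $R$. Consider any sequence with $\mu\to0$ and $L\to\infty$, and choose $R'$ with $m(R'e_1)=-9/10$.

Suppose that $R'$ stays bounded along a subsequence. Then $u$ subconverges locally to a radial nonincreasing solution $U$ of $\Delta U=F'(U)$ that takes the value $-9/10$. It is nonconstant, and its limit at infinity is a zero of $F'$, hence $-1$. The quantity $\frac12(U')^2-F(U)$ is nonpositive at $r=0$, tends to zero at infinity, and has derivative $-(d-1)(U')^2/r$. This forces $U'\equiv0$, a contradiction.

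Hence $R'\to\infty$, and the profiles $u(R'+\cdot)$ subconverge locally to a bounded nonincreasing solution of $U''=F'(U)$ with $U(0)=-9/10$. The only such solution is a translate of $\bar m$. Since $m$ is monotone and $a\le m\le b$, the convergence is uniform.

Thus, for small $\mu_0$ and large $L$, Lemma \ref{approx} applies with some $R\le L$. It gives $\mu>0$ and $\|u-U_\mu\|_*=O(e^{-cL})$. Confinement and Lemma \ref{whole} then give $R(\mu)\le(1/2-2\eps)L+C$, so $\mu\in J_L$. The uniqueness in Lemma \ref{torus} shows that $m=U_{\mu,L}$. \qed

\section{The structure of the minimizers}

\subsection{The sharp interface limit}

For densities away from $-1$ we use the following standard facts \cite{Mo2,St,LM}. They are usually stated for bounded domains and fixed mean, and the proofs are the same on the torus and for convergent means. Consider a sequence with $L\to\infty$. We say that $m$ \emph{converges to} $E\subset\T^d$ if $m(L\,\cdot)\to m^\sharp_E$ in $L^1(\T^d)$. It \emph{converges in energy} if also $L^{1-d}\F(m)\to S\Per(E)$.

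\begin{itemize}
\item[(a)] If $L^{1-d}\F(m)$ is bounded, a subsequence converges to a set $E$ with $S\Per(E)\le\liminf L^{1-d}\F(m)$. Every set of finite perimeter with $0<|E|<1$ is a limit in energy, with any prescribed means tending to $2|E|-1$. In particular, if $n\to-1+2v$ with $0<v<1$, minimizers subconverge in energy to an isoperimetric set of volume $v$.
\item[(b)] If $m$ converges in energy to $E$, then the measures $\frac L2|\nabla m|^2(Ly)\dd y$ and $LF(m(Ly))\dd y$ both converge weakly to $S/2$ times the perimeter measure of $E$.
\item[(c)] If minimizers converge to $E$, with $0<|E|<1$, then $L\mu\to SH/2$. Here $H$ is the sum of the principal curvatures of $\partial E$, which is constant.
\end{itemize}

\noindent We add one consequence of Section 3.

\begin{itemize}
\item[(d)] If symmetric monotone solutions converge in energy to $\Cy=\Cy_k(v)$, with $0<v\le1/2$, then $m(L\,\cdot)\to m^\sharp_{\Cy}$ locally uniformly off $\partial\Cy$. If $k=d$ and $v\le\bar v$, they are eventually confined.
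\end{itemize}

\noindent Indeed, $|\mu|\le C/L$ by (\ref{mubound}). Lemma \ref{density} and (b) then put the set $\{|m|\le9/10\}$ within distance $o(L)$ of $L\,\partial\Cy$. Away from $L\,\partial\Cy$ the sign of $m$ is fixed by the $L^1$ convergence, and (\ref{decay}) applies.

To show that the droplet phase ends at a single density, we need to know that a set which ties with the ball, or beats it, has smaller mean curvature. The proof is the argument of Heintze and Karcher \cite{HK}.

\begin{lm}\label{hk}
Let $E\subset\T^d$ be isoperimetric, of volume $v=\omega_dr^d$ with $0<r<1/2$. If $E$ is not a ball, then $H<(d-1)/r$.
\end{lm}

\noindent{\bf Proof:} Take $E$ open. A boundary point nearest to a point of $E$ is regular, because a tangent cone there lies in a half-space; see \cite{Ma} for the regularity theory. So each $x\in E$ lies at distance $t=\operatorname{dist}(x,\partial E)$ along the inner normal from a regular point, where the principal curvatures satisfy $1-t\kappa_i\ge0$.

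Suppose that $H\ge(d-1)/r$. Summing over $i$ shows that the inradius $\rho$ of $E$ is at most $r$. We have $\Per(E)\le P_d(v)=dv/r$. The area formula and the arithmetic--geometric mean inequality now give
$$v\le\Per(E)\int_0^\rho(1-t/r)^{d-1}\dd t\le v\big[1-(1-\rho/r)^d\big].$$
Hence $\rho=r$. Then $E$ contains a ball of volume $v$, and so equals it. \qed

\subsection{The proofs of Theorems \ref{main} and \ref{expansion}}

\begin{lm}\label{three}
There is $c_1>0$ such that for $L$ large and $-1<n\le\bar n$, every symmetric monotone minimizer $m$ is either the constant, or $m_n$ (with $n\ge n_s$), or else satisfies
\begin{equation}\label{exc}
n\ge-1+c_1,\qquad\mu\le\mu_-(n)-\frac{c_1}L,\qquad\|m-m^\sharp_B\|_1\ge c_1L^d
\end{equation}
for all balls $B$ of radius at most $L/2$.
\end{lm}

\noindent{\bf Proof:} If not, there is a sequence of counterexamples with $L\to\infty$ and $c_1\to0$. We may suppose that $n\to-1+2v$ and, if $v>0$, that $m$ converges in energy to a symmetric monotone isoperimetric set $E$.

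We have $f_L(n)\le Cr_0^{d-1}$. For bounded $r_0$ this follows by testing with the constant, and otherwise by testing with a cube of the plus phase surrounded by a layer of unit width. So if $v=0$, Lemma \ref{confine} shows that $m$ is confined. If $E$ is a ball, (d) shows the same. In both cases $\mu\to0$, and Lemma \ref{classify} gives $m=U_{\mu,L}$ with $N(\mu)=n$. By Lemma \ref{compare}(i), $m=m_n$, a contradiction.

If $E$ is not a ball, then (c), Lemma \ref{hk} and Lemma \ref{compare}(iii) give $\lim L\mu<\lim L\mu_-(n)$. Also, $E$ is at positive $L^1$ distance from the compact family of balls. So (\ref{exc}) eventually holds with a fixed constant, again a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Let $n_c$ be as in Lemma \ref{compare}. Let $X$ be the set of $n\le\bar n$ at which some symmetric monotone minimizer satisfies (\ref{exc}). For fixed $L$, minimizers form a compact family, so $X$ is closed. It lies to the right of $n_c$.

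On $[n_c,\bar n]$ consider the continuous function $D=g-f_L\ge0$. By Lemmas \ref{sym}, \ref{three} and \ref{compare}(ii), $D(n)>0$ implies $n\in X$. By (a) and Lemma \ref{compare}(iii),
\begin{equation}\label{Dlim}
\lim_{L\to\infty}L^{1-d}D(-1+2v)\quad\text{is zero for }v=v_d,\text{ and positive for }v_d<v\le\bar v.
\end{equation}
So $X$ is nonempty, and $n_e=\min X$ satisfies $n_e\le-1+2v_d+o(1)$.

For $n<n_e$, every minimizer is the constant or a translate of $m_n$, and Lemma \ref{compare}(ii) decides between them. By continuity, $m_n$ is a minimizer at $n_e$ too. With Lemma \ref{compare}(iv), this proves (i), and (ii) except for (\ref{exact}).

To get (\ref{exact}), note that $a-L^{-d}\Xi'$ is convex on $(0,\mu_0]$, and differs from $N$ by $O(e^{-cL})$ in $C^1(J_L)$. For $n\ge n_c$, the root $\mu_-(n)$ corresponds to $s\le1+O(q)$. By (\ref{Ns}) and convexity, $N'\le-c$ for $s\le1+c$. So the root $\mu$ in the theorem equals $\mu_-(n)+O(e^{-cL})$. Now (\ref{exact}) follows from Lemmas \ref{whole} and \ref{torus}, since $g(n)=\Phi(\mu_-(n),n)$.

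It remains to prove (iii). Let $n\in X$, $n<\bar n$, and let $m$ be a minimizer satisfying (\ref{exc}). Testing with $m+h$ gives $f_L(n+h)\le f_L(n)+L^d\mu h+O(h^2)$, with $L$ fixed. By (\ref{slope}),
$$D(n+h)\ge D(n)+c_1L^{d-1}h-O(h^2)\qquad\text{as }h\downarrow0 .$$
So $X$ contains an interval to the right of $n$. Being closed, it equals $[n_e,\bar n]$. The same inequality then gives $D(n)\ge c_1L^{d-1}(n-n_e)$ on $X$, and (\ref{Dlim}) yields $n_e\ge-1+2v_d-o(1)$.

For $n_e<n\le\bar n$ we have $D(n)>0$, so every minimizer satisfies (\ref{exc}). For $\bar n\le n\le0$, minimizers subconverge to isoperimetric sets with volume in $[\bar v,1/2]$. None of these is a ball, and the bound in (iii) follows by compactness. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{expansion}:} At the densities in (\ref{crit}) and (\ref{macro}), Theorem \ref{main} gives $f_L=g$ for large $L$. Now apply Lemma \ref{compare}(ii) and (iii). \qed

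\section{Cylinders and slabs}

Let $g_k$ denote the function $g$ in dimension $k\ge2$, and let $g_1$ be $f_L$ in dimension one. Then $\F(m_n^{(k)})=L^{d-k}g_k(n)$.

\subsection{The one dimensional problem}

Uniqueness in the next lemma goes back to \cite{CGS}. We include a proof because we need the derivatives of $g_1$. The lemma shows that (\ref{macro}) also holds for $g_1$, with $P_1=2$.

\begin{lm}\label{oned}
For $d=1$, $L$ large and $|n|\le1/2$, there is exactly one symmetric monotone minimizer $m_n^{(1)}$. Moreover $g_1=2S+O(e^{-cL})$ in $C^j[-1/2,1/2]$ for each $j$.
\end{lm}

\noindent{\bf Proof:} Let $m$ be such a minimizer, considered on $[0,L/2]$. Since $\F(m)\le C$, $\mu$ is small by (\ref{mubound}), and $\{|m|\le9/10\}$ is an interval of bounded length. The constraint places the zero $R$ of $m$ at $vL/2+o(L)$. By (\ref{decay}), $m(0)$ and $m(L/2)$ are exponentially close to $b$ and $a$.

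The quantity $\frac12(m')^2-F(m)+\mu m$ is constant. Comparing its values at the two ends gives $\mu=O(e^{-cL})$, and then $m'(R)=\bar m'(0)+O(e^{-cL})$. Use Gronwall's inequality for $|x-R|\le c'L$, with $c'$ small, and (\ref{decay}) elsewhere. This gives $m=\bar m(x-R)+O(e^{-cL})$ in $C^1$. Hence $R=vL/2+O(e^{-cL})$ and $g_1=2S+O(e^{-cL})$.

Let $u$ be any function within $O(e^{-cL})$ of $\bar m(x-vL/2)$. By localization, as in Lemma \ref{approx}, the Neumann operator $A=-\partial_x^2+F''(u)$ on $[0,L/2]$ has first eigenvalue $O(e^{-cL})$ and second eigenvalue at least $1$. Its normalized ground state $\psi>0$ is bounded, so $\int\psi\ge c$. If $w=\alpha\psi+w^\perp$ has mean zero, then $|\alpha|\le C\sqrt L\|w^\perp\|_2$. Therefore
$$\int wAw\ge\frac cL\|w\|_2^2 .$$
So $\F$ is strictly convex on the segment between any two of the minimizers, and they coincide. By the implicit function theorem, the minimizer is analytic in $n$, with each derivative bounded by a power of $L$. Now apply (\ref{interp}) to $g_1-2S$. \qed

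\subsection{A slicing argument}

A cylinder of radius $r$ in $\T^3$ is strictly stable against variations of its radius along the axis when $2\pi r>1$. The cylinders in (\ref{iso}) have $r\ge2/9>1/(2\pi)$. We show that this makes the corresponding minimizers exactly independent of the axial variable.

\begin{lm}\label{slice}
Let $1\le k\le d\le3$ and $0<v\le1/2$, with $v\ge1/\pi$ if $k=1$. Suppose that $\Cy=\Cy_k(v)$ is isoperimetric in $\T^d$. Consider any sequence of functions $m$, with means $n$, that converges to $\Cy$ as $L\to\infty$. Then eventually
$$\F(m)\ge L^{d-k}g_k(n),$$
and if $m$ is symmetric monotone, equality holds only for $m=m_n^{(k)}$.
\end{lm}

\noindent{\bf Proof:} By (\ref{iso}), or trivially if $d=1$, there are only finitely many symmetric monotone isoperimetric sets $E$ of volume $v$. Fix $\eta>0$ smaller than $\|m^\sharp_E-m^\sharp_{\Cy}\|_1$ for each such $E\ne\Cy$. Minimize $\F(u)$ subject to
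$$\langle u\rangle=n,\qquad\|u(L\,\cdot)-m^\sharp_{\Cy}\|_1\le\eta .$$
By rearrangement there is a symmetric monotone minimizer. Since $m$ is admissible, it suffices to show that every such minimizer $u$ eventually equals $m_n^{(k)}$.

The function $m_n^{(k)}$ is admissible and converges in energy to $\Cy$. By (a) and the choice of $\eta$, $u$ also converges in energy to $\Cy$. The second constraint is therefore inactive, $u$ solves (\ref{el}), and (d) applies.

If $k=d=1$, we conclude by Lemma \ref{oned}. If $k=d\ge2$, then $u$ is confined and $\mu=O(1/L)$ is less than $\mu_s$, so we conclude by Lemma \ref{classify}.

For $k<d$ we use induction on $d$. Write $\Cy=\Cy'\times\T^1$. The set $\Cy'$ is isoperimetric in $\T^{d-1}$. Let $r$ be its radius and $P=P_k(v)$ its perimeter. For $\tau\in\T^1$, let $\nu(\tau)$ and $h(\tau)$ be the means of $u$ and of $(3u-u^3)/2$ over the slice $x_d=L\tau$. Put
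$$T=L^{1-d}\int_\Omega(\partial_du)^2\dd x .$$
By (d), the slices of $u$ converge to $\Cy'$, uniformly in $\tau$. The induction hypothesis applies along any choice of slices. So for large $L$, every slice has free energy at least $L^{d-1-k}g_k(\nu(\tau))$. Since $\F(u)\le L^{d-k}g_k(n)$,
$$\frac T2\le L^{1-k}\int_0^1\big[g_k(n)-g_k(\nu(\tau))\big]\dd\tau .$$
Now $\nu$ has mean $n$, and tends uniformly to $2v-1$. We have $P_k''(v)=-(k-1)/(r^2P)$, and (\ref{macro}) may be differentiated twice. Taylor's theorem gives
\begin{equation}\label{Tupper}
T\le\Big(\frac{S(k-1)}{4r^2P}+o(1)\Big)\|\nu-n\|_2^2 .
\end{equation}

Averaging (\ref{el}) over the slices gives $-L^{-2}\nu''+2\nu=2h+\mu$. By Fourier series,
\begin{equation}\label{nuh}
\|\nu-n\|_2\le\|h-\langle h\rangle\|_2 .
\end{equation}
The derivative of $(3u-u^3)/2$ with respect to $u$ has modulus $3\sqrt{F(u)}$. So for continuous $\phi$ on $\T^1$, the Schwarz inequality gives
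\begin{equation}\label{hprime}
\Big(\int_0^1h'\phi\dd\tau\Big)^2\le9\,T\,L^{1-d}\int_\Omega F(u)\,\phi(x_d/L)^2\dd x .
\end{equation}
For fixed $\phi$, the factor multiplying $9T$ tends to $\frac12SP\|\phi\|_2^2$, by (b). It is at most $C\|\phi\|_\infty^2$ for all $\phi$.

Suppose that $h$ is nonconstant along a subsequence, and normalize $h-\langle h\rangle$ in $L^2$. By (\ref{Tupper})--(\ref{hprime}), the normalized functions have bounded variation, uniformly in $L$. A subsequence converges in $L^2$ to some $h_\infty$ of mean zero and norm one. Passing to the limit in (\ref{hprime}) for smooth $\phi$, and using $S^2=8/9$, we find
$$\|h_\infty'\|_2^2\le\frac{9SP}2\cdot\frac{S(k-1)}{4r^2P}=\frac{k-1}{r^2}.$$
Here either $k=1$, or $k=2$ and $r\ge2/9$. In both cases the right side is less than $4\pi^2$, contrary to Wirtinger's inequality.

Hence $h$ is eventually constant, and $T=0$ by (\ref{Tupper}) and (\ref{nuh}). So $u$ does not depend on $x_d$, and the equality case in dimension $d-1$ gives $u=m_n^{(k)}$. \qed

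\medskip
\noindent{\bf Proof of Theorem \ref{diagram}:} Theorem \ref{main} covers $n\le-1+v_d$. For larger $n$, any sequence of symmetric monotone minimizers subconverges, after a permutation of the coordinates, to a set $\Cy_k(v)$ from (\ref{iso}). By Lemma \ref{slice}, these minimizers eventually equal $m_n^{(k)}$. This settles all $n$ outside small fixed neighborhoods of the transitions in (\ref{iso}).

Near the transition from $\Cy_k$ to $\Cy_{k-1}$, the same argument leaves only $m_n^{(k)}$ and $m_n^{(k-1)}$. The sign of $L^{1-k}g_k-L^{2-k}g_{k-1}$ decides between them. This function does not depend on $d$. By (\ref{macro}) and Lemma \ref{oned}, it has a differentiable expansion in $1/L$. Up to terms of second order in $1/L$ and the distance to the transition, it equals
$$\pi S\Big(v-\frac1\pi\Big)-\frac{\pi^2S^2}{16L}\quad(k=2),\qquad
\frac{3S}2\Big(v-\frac{4\pi}{81}\Big)-\frac{63S^2}{64L}\quad(k=3).$$
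So it is strictly increasing there, and has exactly one zero, with the stated expansion. \qed

\section{The critical nucleus}

\noindent{\bf Proof of Theorem \ref{barrier}:} Take $n_s$, $m_n$ and $\hat m_n$ from Section \ref{along}. Everything except the formula for the barrier follows from (\ref{Ns}) and Lemmas \ref{torus} and \ref{compare}. To prove that formula, we carry out the mountain pass argument among symmetric monotone functions, where Lemma \ref{classify} identifies the critical point. Constants may now depend on $K$.

For $M\ge2$, let $\mathcal K_M\subset H^1$ be the closed convex set of symmetric monotone $m$ with $\langle m\rangle=n$ and $|m|\le M$. Let $\beta_M$ be the min--max value over paths in $\mathcal K_M$ from the constant to $m_n$, and let $\beta$ be the value over all paths.

\smallskip
\emph{Step 1: $\beta_M\le Cr_0^{d-1}$.} In the present range, $R(\mu_-)\le Cr_0$ and $q^2L^d\le Cr_0^{d-1}$. For $\mu_-\le\mu\le\mu_0$, put $w_\mu=U_{\mu,L}-a(\mu)$. By (\ref{decay}), $\langle w_\mu\rangle\le CR(\mu)^dL^{-d}\le Cq$ and $\F(-1+w_\mu)\le CR(\mu)^{d-1}$. Since $\sqrt F$ is Lipschitz on bounded sets,
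$$\F(n+w_\mu-\langle w_\mu\rangle)\le C\big(R(\mu)^{d-1}+q^2L^d\big)\le Cr_0^{d-1}.$$
These functions form a path in $\mathcal K_2$ that starts at $m_n$. We join its end, at $\mu_0$, to the constant by a segment. On the segment $\F\le C+Cq^2L^d$, because $\mu_0$ is fixed.

\smallskip
\emph{Step 2: $\beta_M=\F(\hat m_n)$.} The second variation is positive definite on even functions of mean zero, both at the constant and at $m_n$. So $\F$ grows quadratically in $\mathcal K_M$ near these two points, and $\beta_M$ exceeds both of their free energies.

Put $\lambda=3M^2$, and give $H^1$ the norm $(\|\nabla w\|_2^2+\lambda\|w\|_2^2)^{1/2}$. The gradient of $\F$ at fixed mean is $m-\mathcal Tm$, where
$$\mathcal Tm=(\lambda-\Delta)^{-1}\big(\lambda m-F'(m)+\langle F'(m)\rangle\big).$$
On $[-M,M]$, the function $\lambda s-F'(s)$ is increasing and $|F'|\le F'(M)$. The resolvent preserves order and symmetric monotonicity. Hence $\mathcal T$ maps $\mathcal K_M$ into itself, and it is Lipschitz and compact there. The flow $\dot m=\mathcal Tm-m$ therefore preserves $\mathcal K_M$, and the Palais--Smale condition holds in $\mathcal K_M$. The flow fixes both endpoints.

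If $\mathcal K_M$ contained no critical point at level $\beta_M$, the flow would push a nearly optimal path below $\beta_M$. So it contains one, and this is neither the constant nor $m_n$. By Step 1 and Lemmas \ref{confine} and \ref{classify}, it equals $U_{\mu,L}$ with $N(\mu)=n$, once $L$ exceeds a bound independent of $M$. Hence it is $\hat m_n$.

\smallskip
\emph{Step 3: $\beta=\F(\hat m_n)$.} Clearly $\beta\le\beta_2$. Conversely, let $\gamma$ be any admissible path. The rearranged path $\gamma^*$ has the same endpoints, has no larger free energy, and is continuous in $L^4$. For $\tau>0$, the path $e^{\tau\Delta}\gamma^*$ is continuous in $H^1$ and lies in some $\mathcal K_M$. Join its end to $m_n$ along the heat flow.

The heat flow does not increase the Dirichlet integral. As $\tau\to0$, it changes $\int F$ by $o(1)$, uniformly on the range of $\gamma^*$, which is compact in $L^4$. By Step 2,
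$$\F(\hat m_n)=\beta_M\le\max_t\F(\gamma(t))+o(1).$$
Letting $\tau\to0$ and minimizing over $\gamma$ completes the proof. \qed

\end{document}
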